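\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{\textbf{A subexponential stability bound for\\ maximal relative projection constants}}
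\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n_r$ be the least $n$ for which the maximal relative projection constant $\lambda(r,n)$ equals the maximal absolute projection constant $\lambda(r)$. Kumar, Mohar, Mojallal and Pragada proved that $n_r\le 2^r\binom{r+1}{2}$ and asked whether $n_r=O(r^2)$. We prove the subexponential bound
\[ n_r\le 4\sqrt r\,e^{\sqrt{r\ln r}}\binom{r+1}{2}. \]
We do not settle their question, but we show that quadratically many coordinates suffice if one extra dimension is allowed: $\lambda(r+1,8r^2)>\lambda(r)$ for every $r$. The proof rests on the estimate $\lambda(r)-\lambda(r,n)\le \frac rn(\lambda(r)-1)$. The last two results are best possible up to constant factors.
\end{abstract}

\noindent
\textbf{Keywords:} Projection constants, Tight frames, Sign matrices, Spherical caps, Tur\'an's theorem

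\noindent
\textbf{MSC2020:} 46B20, 15A42, 05C50, 05D40, 42C15

\section{Introduction}

\subsection{Background}

All spaces in this article are real. If $Y$ is a finite-dimensional subspace of a normed space $X$, its \emph{relative projection constant} $\lambda(Y,X)$ is the infimum of the norms of the linear projections of $X$ onto $Y$. Its \emph{absolute projection constant} $\lambda(Y)$ is the supremum of $\lambda(Y,X)$ over all spaces $X$ that contain $Y$ isometrically. For integers $n\ge r\ge1$, the \emph{maximal relative} and \emph{maximal absolute projection constants} are
\[
\lambda(r,n):=\sup\{\lambda(Y,\ell_\infty^n): Y\subseteq\ell_\infty^n,\ \dim Y=r\},
\qquad
\lambda(r):=\sup\{\lambda(Y):\dim Y=r\}.
\]
They satisfy
\begin{equation}\label{eq:basic}
1=\lambda(r,r)\le\lambda(r,r+1)\le\cdots,
\qquad
\lim_{n\to\infty}\lambda(r,n)=\lambda(r)\le\sqrt r,
\end{equation}
where the last inequality is due to Kadets and Snobar \cite{KS}. These facts and the history of the subject can be found in \cite{Basso, Kobos, KMMP}.

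For $r\ge2$, the value of $\lambda(r)$ is known only when $r\in\{2,3,7,23\}$, by work of Chalmers and Lewicki \cite{CL2010} and of Der\c{e}gowska and Lewandowska \cite{DL2023}. In these dimensions there are $\binom{r+1}{2}$ equiangular lines, and they give $\lambda(r,n)=\lambda(r)$ at $n=\binom{r+1}{2}$. In dimensions $4$ and $5$ the conjectured extremal configurations are slightly larger, with $11$ and $16$ vectors \cite{DFFL, DL2026}. For a recent application of these constants to graph eigenvalues, see Sivashankar, Tang and Wakhare \cite{STW}.

\subsection{The stability threshold: Problem and results}

Basso \cite{BassoErr} asked whether the limit in \eqref{eq:basic} is always reached at a finite stage and, if so, how early. Put
\[ n_r:=\min\{n\ge r:\lambda(r,n)=\lambda(r)\}. \]
Kumar, Mohar, Mojallal and Pragada showed that $n_r$ exists. As far as we know, theirs is the only earlier bound valid for all $r$.

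\begin{theorem}[\cite{KMMP}]\label{thm:KMMP}
For every $r\ge1$, we have $n_r\le 2^r\binom{r+1}{2}$.
\end{theorem}

They also raised the following question.

\begin{problem}[\cite{KMMP}]\label{prob}
Does $n_r$ grow at most quadratically in $r$?
\end{problem}

Our first result replaces the factor $2^r$ by a subexponential one.

\begin{theorem}\label{thm:main}
For $r\ge1$, let
\[ K_r:=\min\left\{2^{r-1},\ 4\sqrt r\,e^{\sqrt{r\ln r}}\right\}. \]
Then $n_r\le K_r\binom{r+1}{2}$. In particular, $\lambda(r,n)=\lambda(r)$ whenever $n\ge 4\sqrt r\,e^{\sqrt{r\ln r}}\binom{r+1}{2}$.
\end{theorem}

Theorem \ref{thm:main} falls short of an answer to Problem \ref{prob}, and we have not been able to bound $n_r$ by a polynomial. Our second result gives a quadratic bound at the price of a single dimension.

\begin{theorem}\label{thm:quadratic}
Let $r\ge1$.
\begin{enumerate}[$(i)$]
\item The quotient $(\lambda(r,n)-1)/(1-r/n)$ is non-increasing in $n$ for $n>r$. Consequently,
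\[ \lambda(r)-\lambda(r,n)\le\frac rn\bigl(\lambda(r)-1\bigr)\qquad\text{for all } n\ge r. \]
\item We have $\lambda(r+1,8r^2)>\lambda(r)$.
\end{enumerate}
\end{theorem}

Thus $\lambda(r-1)<\lambda(r,8r^2)\le\lambda(r)$ for every $r\ge2$. The exponent $2$ cannot be lowered in Problem \ref{prob} or in part $(ii)$, and the error term in part $(i)$ can be improved in general by at most a constant factor. This follows by combining an upper bound of K\"onig, Lewis and Lin \cite{KLL} with known examples having large projection constants (cf.\ K\"onig and Tomczak-Jaegermann \cite{KT1990}). The precise statement is as follows.

\begin{proposition}\label{prop:lower}
Let $r=4^k$ with $k\ge1$.
\begin{enumerate}[$(i)$]
\item We have $n_r\ge\frac14(r-\sqrt r)^2$.
\item If $\lambda(r+1,n)\ge\lambda(r)$, then $n\ge\frac15(r-\sqrt r)^2$.
\item If $r\le n\le\frac18(r-\sqrt r)^2$, then $\lambda(r)-\lambda(r,n)\ge\frac{r}{8n}(\lambda(r)-1)$.
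\end{enumerate}
\end{proposition}

The proof of Theorem \ref{thm:main} starts from the cloning argument of \cite{KMMP}. It shows that, in a smallest extremal configuration, at most $\binom{r+1}{2}$ vectors can have pairwise non-negative inner products. In \cite{KMMP} this is applied to orthants, which contain no obtuse pairs but have exponentially small measure. We use instead a random spherical cap that is only slightly narrower than a hemisphere. Obtuse pairs can occur in such a cap, but they are rare enough to be removed by Tur\'an's theorem. The idea of finding an independent set inside a random cap comes from the rounding method of Karger, Motwani and Sudan \cite{KMS}. A similar passage from a nearly homogeneous set to a homogeneous one produces the square root in Lovett's bound for the log-rank problem \cite{Lovett}.

For Theorem \ref{thm:quadratic}, we bound the loss from deleting one vector of an extremal configuration, and compare the accumulated loss with the gain from adding a dimension. Sections \ref{sec:main}, \ref{sec:quadratic} and \ref{sec:lower} contain the three proofs in turn.

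\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $[n]:=\{1,\ldots,n\}$ and $d:=\binom{r+1}{2}$, and let $\|\cdot\|$ be the Euclidean norm. We use the convention $\sgn(0)=1$. As in \cite{KMMP}, a pair $(U,\w)\in\R^{n\times r}\times\R^n$ is \emph{feasible} if $U^\top U=I_r$ and $\w$ is a unit vector with non-negative entries. If $\x_1^\top,\ldots,\x_n^\top$ are the rows of $U$, the first condition reads $\sum_i\x_i\x_i^\top=I_r$. Set
\[ \sigma(U,\w):=\sum_{i,j=1}^n w_iw_j|\ip{\x_i}{\x_j}|. \]
Apart from \eqref{eq:basic}, the only fact about projection constants that we need is the following formula.

\begin{theorem}[Chalmers--Lewicki {\cite[Theorem 2.2]{CL2009}}, cf.\ {\cite[Theorem 1]{FS}}]\label{thm:CL}
For $n\ge r$, the maximum of $\sigma(U,\w)$ over all feasible pairs in $\R^{n\times r}\times\R^n$ is $\lambda(r,n)$.
\end{theorem}

A pair attaining this maximum is a \emph{maximizing pair}. A \emph{sign matrix} is a symmetric $\pm1$ matrix whose diagonal entries equal $1$. Put $D_{\w}:=\diag(\w)$. Every sign matrix $A$ of order $n$ and every feasible pair $(U,\w)$ satisfy
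\begin{equation}\label{eq:test}
\tr(U^\top D_{\w}AD_{\w}U)=\sum_{i,j=1}^n w_iw_jA_{ij}\ip{\x_i}{\x_j}\le\sigma(U,\w)\le\lambda(r,n).
\end{equation}

Fix a maximizing pair $(U,\w)$, abbreviate $\lambda:=\lambda(r,n)$, and define
\begin{equation}\label{eq:notation}
A_{ij}:=\sgn\ip{\x_i}{\x_j},\qquad B_{ij}:=|\ip{\x_i}{\x_j}|,\qquad M:=D_{\w}AD_{\w},\qquad H:=U^\top MU.
\end{equation}
Then $H$ is symmetric and $\tr H=\w^\top B\w=\lambda$. The first two claims are essentially Claims 2.1--2.4 of \cite{KMMP}. We prove them in the form that we need.

\begin{claim}[Stationarity]\label{claim:stationary}
We have $B\w=\lambda\w$, $MU=UH$, and $\x_i^\top H\x_i=\lambda w_i^2$ for all $i\in[n]$.
\end{claim}

\begin{proof}
Let $\z\in\R^n$ be a unit vector and let $|\z|$ be its entrywise absolute value. Then $\z^\top B\z\le\sigma(U,|\z|)\le\lambda$. So $\w$ maximizes the Rayleigh quotient of $B$, and $B\w=\lambda\w$.

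By \eqref{eq:test}, the matrix $U$ maximizes $\tr(V^\top MV)$ subject to $V^\top V=I_r$. The Lagrange condition is $MU=U\Lambda$ for some $\Lambda\in\R^{r\times r}$, and multiplying by $U^\top$ gives $\Lambda=H$. Finally,
\[ \x_i^\top H\x_i=(UHU^\top)_{ii}=(MUU^\top)_{ii}=w_i(B\w)_i=\lambda w_i^2.\qedhere \]
\end{proof}

Call $C\subseteq[n]$ \emph{aligned} if there are signs $\varepsilon_i\in\{\pm1\}$ such that $\varepsilon_i\varepsilon_j\ip{\x_i}{\x_j}\ge0$ for all $i,j\in C$.

\begin{claim}[Aligned sets are small]\label{claim:aligned}
Suppose that $n>r$ and $\lambda(r,n)>\lambda(r,n-1)$. Then every $\x_i$ is non-zero, and every aligned set has at most $d$ elements.
\end{claim}

\begin{proof}
If $\x_i=0$, then $w_i=0$ by Claim \ref{claim:stationary}. Removing the index $i$ then gives $\lambda(r,n-1)\ge\lambda$, a contradiction.

Suppose that $C$ is aligned, with signs $\varepsilon_i$, and that $|C|>d$. The symmetric matrices $\x_i\x_i^\top$ with $i\in C$ are linearly dependent. So there are reals $\gamma_1,\ldots,\gamma_n$, not all zero and vanishing outside $C$, with $\sum_i\gamma_i\x_i\x_i^\top=0$. Multiplying by a non-zero scalar, we may assume that $\min_i\gamma_i=-1$. By Claim \ref{claim:stationary},
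\[ \lambda\sum_i\gamma_iw_i^2=\tr\Bigl(H\sum_i\gamma_i\x_i\x_i^\top\Bigr)=0. \]
Hence the vectors $\sqrt{1+\gamma_i}\,\x_i$ and the weights $\sqrt{1+\gamma_i}\,w_i$ form a feasible pair $(U',\w')$. Using $B\w=\lambda\w$ and the alignment of $C$, we get
\[
\sigma(U',\w')=\sum_{i,j}(1+\gamma_i)(1+\gamma_j)w_iw_jB_{ij}
=\lambda+2\lambda\sum_i\gamma_iw_i^2+\Bigl\|\sum_{i\in C}\gamma_iw_i\varepsilon_i\x_i\Bigr\|^2\ge\lambda.
\]
At an index with $\gamma_i=-1$, both the new vector and the new weight vanish. Removing it gives $\lambda(r,n-1)\ge\lambda$, again a contradiction.
\end{proof}

It remains to show that every large family of vectors contains a large aligned set. For $k\ge3$, let $\mu_k(t)$ be the probability that the first coordinate of a uniformly random unit vector in $\R^k$ is at least $t$. For $0\le t\le1$,
\[
\mu_k(t)=c_k\int_t^1(1-y^2)^{(k-3)/2}\,dy,
\qquad
c_k:=\Bigl(\int_{-1}^1(1-y^2)^{(k-3)/2}\,dy\Bigr)^{-1}=\frac{\Gamma(k/2)}{\sqrt\pi\,\Gamma((k-1)/2)}.
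\]
The sequence $c_k$ is increasing and $c_kc_{k-1}=(k-2)/(2\pi)$. Hence $c_k\ge\sqrt{(k-2)/(2\pi)}$ for $k\ge4$.

In the next two claims we assume $r\ge12$ and set
\[
m:=r-2,\qquad b:=\Bigl(\frac{4\ln r}{m}\Bigr)^{1/4},\qquad a:=\frac{b}{\sqrt{1+b^2}},\qquad p:=\mu_r(a),\qquad q:=\mu_{r-1}(b).
\]
Since $4\ln r<r-2$ for $r\ge12$, we have $0<a<b<1$. Note also that $b=a/\sqrt{1-a^2}$. Let $\bth$ be a uniformly random unit vector in $\R^r$.

\begin{claim}[Obtuse pairs]\label{claim:pair}
If $\uu,\vv\in\R^r$ are unit vectors with $\ip{\uu}{\vv}<0$, then
\[ \Pr\bigl(\ip{\bth}{\uu}\ge a\ \text{ and }\ \ip{\bth}{\vv}\ge a\bigr)\le pq. \]
\end{claim}

\begin{proof}
If $\vv=-\uu$, the event is empty. Otherwise $\vv=-\alpha\uu+\beta\vv'$, where $\vv'$ is a unit vector orthogonal to $\uu$ and $\alpha,\beta\in(0,1)$. On the event in question, $\beta\ip{\bth}{\vv'}\ge a+\alpha a$, and so $\ip{\bth}{\vv'}\ge a$.

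Condition on $\ip{\bth}{\uu}=y$, where $a\le y<1$. The component of $\bth$ in $\uu^\perp$ is then uniform on the sphere of radius $\sqrt{1-y^2}$ in $\uu^\perp$. So the conditional probability that $\ip{\bth}{\vv'}\ge a$ is
\[ \mu_{r-1}\Bigl(\frac{a}{\sqrt{1-y^2}}\Bigr)\le\mu_{r-1}\Bigl(\frac{a}{\sqrt{1-a^2}}\Bigr)=q. \]
Since $\Pr(\ip{\bth}{\uu}\ge a)=p$, the claim follows.
\end{proof}

\begin{claim}[Cap estimates]\label{claim:caps}
We have $dq\le p$ and $1/p\le4\sqrt r\,e^{\sqrt{r\ln r}}$.
\end{claim}

\begin{proof}
First,
\begin{equation}\label{eq:q}
q\le c_{r-1}\int_b^1\frac yb\,(1-y^2)^{(r-4)/2}\,dy=\frac{c_{r-1}}{bm}(1-b^2)^{m/2}.
\end{equation}
Next, for $a\le y\le1$,
\[
-\frac{d}{dy}\,\frac{(1-y^2)^{(r-1)/2}}{y}=(m+y^{-2})(1-y^2)^{(r-3)/2}\le(m+a^{-2})(1-y^2)^{(r-3)/2}.
\]
As $m\ge10$, we have $a^{-2}=1+b^{-2}\le1+\sqrt m\le m/2$. Integrating over $[a,1]$ and using $1-a^2=(1+b^2)^{-1}$, we obtain
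\begin{equation}\label{eq:p}
p\ge\frac{2c_r}{3m}\cdot\frac{(1-a^2)^{(r-1)/2}}{a}=\frac{2c_r}{3bm}(1+b^2)^{-m/2}.
\end{equation}
Dividing \eqref{eq:q} by \eqref{eq:p} gives
\[ \frac qp\le\frac32(1-b^4)^{m/2}\le\frac32e^{-mb^4/2}=\frac{3}{2r^2}\le\frac1d. \]
Finally, \eqref{eq:p} and the bounds $b<1$ and $c_r\ge\sqrt{m/(2\pi)}$ give
\[ \frac1p\le\frac32\sqrt{2\pi m}\,e^{mb^2/2}=\frac32\sqrt{2\pi m}\,e^{\sqrt{m\ln r}}\le4\sqrt r\,e^{\sqrt{r\ln r}}.\qedhere \]
\end{proof}

We use Tur\'an's theorem in the following form.

\begin{theorem}[Tur\'an, cf.\ \cite{AS}]\label{thm:Turan}
If a graph with $v$ vertices and $e$ edges has no independent set of size greater than $k$, then $v^2\le k(v+2e)$.
\end{theorem}

\begin{claim}[Counting]\label{claim:count}
Let $r\ge1$, and let $\x_1,\ldots,\x_n\in\R^r$ be non-zero vectors for which every aligned set has at most $d$ elements. Then $n\le K_rd$.
\end{claim}

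\begin{proof}
Change signs so that every $\x_i$ has a non-negative first coordinate, and group the vectors by the signs of their other coordinates. There are at most $2^{r-1}$ groups and each is aligned, so $n\le2^{r-1}d$.

The function $\ln(4\sqrt r)+\sqrt{r\ln r}-(r-1)\ln2$ is concave on $[1,\infty)$, and it is positive at $r=1$ and at $r=11$. So $K_r=2^{r-1}$ for $r\le11$, and we may assume that $r\ge12$.

Put $\uu_i:=\x_i/\|\x_i\|$ and $\varepsilon_i:=\sgn\ip{\bth}{\uu_i}$. Let $G$ be the random graph on the vertex set
\[ \{i\in[n]:|\ip{\bth}{\uu_i}|\ge a\} \]
in which $i$ and $j$ are adjacent when $\varepsilon_i\varepsilon_j\ip{\uu_i}{\uu_j}<0$. Let $v(G)$ and $e(G)$ be its numbers of vertices and edges. Every independent set of $G$ is aligned, so Theorem \ref{thm:Turan} gives
\begin{equation}\label{eq:turan}
v(G)^2\le d\,\bigl(v(G)+2e(G)\bigr)
\end{equation}
for every outcome of $\bth$.

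We have $\E\,v(G)=2np$. For a fixed pair $i\ne j$, at most two of the four possible values of $(\varepsilon_i,\varepsilon_j)$ make $\varepsilon_i\varepsilon_j\ip{\uu_i}{\uu_j}$ negative. For each such value, the probability that it occurs with both $i$ and $j$ in $G$ is at most $pq$, by Claim \ref{claim:pair}. Hence $\E\,e(G)\le2\binom n2pq\le n^2pq$. Taking expectations in \eqref{eq:turan} and using $dq\le p$, we find
\[ 4n^2p^2=\bigl(\E\,v(G)\bigr)^2\le\E\bigl(v(G)^2\bigr)\le2dnp+2dn^2pq\le2dnp+2n^2p^2. \]
Thus $n\le d/p$, and Claim \ref{claim:caps} gives $n\le4\sqrt r\,e^{\sqrt{r\ln r}}\,d$.
\end{proof}

By Claims \ref{claim:aligned} and \ref{claim:count}, the strict inequality $\lambda(r,n)>\lambda(r,n-1)$ is possible only when $n\le K_rd$. Since $K_rd\ge r$, the sequence $\lambda(r,n)$ is constant from $n=\lfloor K_rd\rfloor$ onwards. By \eqref{eq:basic} its constant value is $\lambda(r)$, which proves Theorem \ref{thm:main}.

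\section{Proof of Theorem \ref{thm:quadratic}}\label{sec:quadratic}

Let $n\ge r+2$, let $(U,\w)$ be a maximizing pair for $\lambda=\lambda(r,n)$, and keep the notation \eqref{eq:notation}. Put $s_i:=w_i^2$ and $t_i:=\|\x_i\|^2$, so that $\sum_is_i=1$ and $\sum_it_i=r$. We first estimate the cost of removing one vector.

\begin{claim}[Deletion]\label{claim:delete}
If $s_i<1$ and $t_i<1$, then
\[ \lambda(r,n-1)\ge\lambda-(\lambda-1)\frac{s_it_i}{(1-s_i)(1-t_i)}. \]
\end{claim}

\begin{proof}
Write $\x:=\x_i$, $s:=s_i$ and $t:=t_i$, and let $\ee_i$ be the $i$-th standard basis vector of $\R^n$. The matrix $V:=U-\ee_i\x^\top$ is $U$ with its $i$-th row replaced by zero. As $t<1$, the matrix $S:=V^\top V=I_r-\x\x^\top$ is positive definite, and
\[ S^{-1}=I_r+\frac{\x\x^\top}{1-t},\qquad S^{-1}\x=\frac{\x}{1-t}. \]
Claim \ref{claim:stationary} gives $\ee_i^\top MU=\x^\top H$. Since also $M_{ii}=s$, we have
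\[ V^\top MV=H-\x\x^\top H-H\x\x^\top+s\,\x\x^\top. \]
Now $\tr H=\lambda$ and $\x^\top H\x=\lambda s$, so
\begin{equation}\label{eq:trace}
\tr(S^{-1}V^\top MV)=\lambda+\frac{\lambda s}{1-t}-\frac{2\lambda s}{1-t}+\frac{st}{1-t}
=\lambda(1-s)-(\lambda-1)\frac{st}{1-t}.
\end{equation}
Obtain $U'$ from $VS^{-1/2}$ by deleting row $i$, which is zero. Obtain $\w'$ from $\w/\sqrt{1-s}$ by deleting entry $i$, and $A'$ from $A$ by deleting row and column $i$. Then $(U',\w')$ is feasible and $A'$ is a sign matrix. By \eqref{eq:test},
\[ \lambda(r,n-1)\ge\tr\bigl(U'^\top D_{\w'}A'D_{\w'}U'\bigr)=\frac{\tr(S^{-1}V^\top MV)}{1-s}, \]
and the claim follows from \eqref{eq:trace}.
\end{proof}

\begin{claim}[Averaging]\label{claim:average}
Some $i\in[n]$ satisfies $s_i+t_i<1$ and
\[ \frac{s_it_i}{(1-s_i)(1-t_i)}\le\frac{r}{(n-1)(n-r)}. \]
\end{claim}

\begin{proof}
The means of the $s_i$ and of the $t_i$ are $\bar s:=1/n$ and $\bar t:=r/n$, and $\bar s+\bar t<1$. Put
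\[ \tau:=\frac{\bar s\,\bar t}{1-\bar s-\bar t}=\frac{r}{n(n-r-1)},
\qquad\text{so that}\qquad(\bar s+\tau)(\bar t+\tau)=\tau(1+\tau). \]
By averaging, there is an index $i$ with
\[ \frac{s_i+\tau}{\bar s+\tau}+\frac{t_i+\tau}{\bar t+\tau}\le2. \]
The AM--GM inequality gives $(s_i+\tau)(t_i+\tau)\le\tau(1+\tau)$, that is,
\begin{equation}\label{eq:amgm}
s_it_i\le\tau(1-s_i-t_i),
\end{equation}
with equality only if $(s_i,t_i)=(\bar s,\bar t)$. In the case of equality, $s_i+t_i=\bar s+\bar t<1$. Otherwise the right side of \eqref{eq:amgm} is positive, and again $s_i+t_i<1$. Adding $\tau s_it_i$ to both sides of \eqref{eq:amgm} gives $(1+\tau)s_it_i\le\tau(1-s_i)(1-t_i)$. It remains to note that $\frac{\tau}{1+\tau}=\frac{r}{(n-1)(n-r)}$.
\end{proof}

Since $\lambda\ge1$, Claims \ref{claim:delete} and \ref{claim:average} give
\[
\lambda(r,n-1)-1\ge(\lambda-1)\Bigl(1-\frac{r}{(n-1)(n-r)}\Bigr)=\bigl(\lambda(r,n)-1\bigr)\,\frac{1-r/(n-1)}{1-r/n}.
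\]
So $(\lambda(r,n)-1)/(1-r/n)$ is non-increasing for $n>r$. Its limit is $\lambda(r)-1$, and therefore
\[ \lambda(r,n)-1\ge\Bigl(1-\frac rn\Bigr)\bigl(\lambda(r)-1\bigr) \]
for all $n>r$. For $n=r$ both sides vanish. This proves part $(i)$.

For part $(ii)$ we need a lower bound on the gain from one more dimension.

\begin{claim}[Adding a dimension]\label{claim:add}
For all $n\ge r$,
\[ \lambda(r+1,2n+1)\ge\lambda(r,n)+\frac{1}{4\lambda(r,n)}. \]
\end{claim}

\begin{proof}
Let $(U,\w)$ be a maximizing pair for $\lambda=\lambda(r,n)$, and put $h:=1/(2\lambda)\le1/2$. Consider the following $2n+1$ vectors in $\R^r\times\R$, with their weights:
\[
\z_i^{\pm}:=\Bigl(\frac{\x_i}{\sqrt2},\,\pm\frac{w_i}{2}\Bigr)\ \text{ with weight }\ \sqrt{\frac{1-h^2}{2}}\,w_i\quad(i\in[n]),
\qquad
\z_0:=\Bigl(0,\frac1{\sqrt2}\Bigr)\ \text{ with weight }\ h.
\]
The squares of the weights sum to $1$. In the matrix with these rows, the first $r$ columns are orthonormal. The last column has squared norm $\frac12+\frac12=1$, and it is orthogonal to the others because both signs occur. So we have a feasible pair $(U',\w')$.

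For real $\alpha$ and $\beta$ we have $|\alpha+\beta|+|\alpha-\beta|\ge2|\alpha|$. Hence the four numbers $|\ip{\z_i^\pm}{\z_j^\pm}|$ sum to at least $2|\ip{\x_i}{\x_j}|$, and the terms of $\sigma(U',\w')$ that avoid $\z_0$ contribute at least $(1-h^2)\lambda$. The terms in which $\z_0$ occurs once contribute
\[ 4\sum_{i=1}^n h\sqrt{\frac{1-h^2}{2}}\,w_i\cdot\frac{w_i}{2\sqrt2}=h\sqrt{1-h^2}, \]
and the remaining term is $h^2/2$. Since $\sqrt{1-h^2}\ge1-h^2\ge1-h/2$, we conclude that
\[ \sigma(U',\w')\ge(1-h^2)\lambda+h=\lambda+\frac1{4\lambda}.\qedhere \]
\end{proof}

Take $n=4r^2-1$. By Claim \ref{claim:add}, part $(i)$ and \eqref{eq:basic},
\[
\lambda(r+1,8r^2)\ge\lambda(r,n)+\frac1{4\sqrt r}\ge\lambda(r)-\frac{r(\sqrt r-1)}{4r^2-1}+\frac1{4\sqrt r}>\lambda(r),
\]
where the last step uses $4r^2-4r^{3/2}<4r^2-1$. This proves Theorem \ref{thm:quadratic}.

\section{Proof of Proposition \ref{prop:lower}}\label{sec:lower}

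The first ingredient is a weak form of the bound of K\"onig, Lewis and Lin \cite{KLL} (cf.\ \cite[Theorem 5]{FS}).

\begin{claim}\label{claim:KLL}
For all $n\ge r\ge1$, we have $r-\lambda(r,n)^2\ge(r-\sqrt r)^2/n$.
\end{claim}

\begin{proof}
The matrix $B$ in \eqref{eq:notation} is the entrywise absolute value of the rank $r$ orthogonal projection $UU^\top$, so $\tr B=\tr B^2=r$. By Claim \ref{claim:stationary}, one of its eigenvalues is $\lambda=\lambda(r,n)$. The other $n-1$ eigenvalues have sum $r-\lambda$ and sum of squares $r-\lambda^2$. Since $\lambda\le\sqrt r$, the Cauchy--Schwarz inequality gives $(r-\sqrt r)^2\le(r-\lambda)^2\le n(r-\lambda^2)$.
\end{proof}

The second ingredient is the existence of many real mutually unbiased bases.

\begin{theorem}[Cameron--Seidel \cite{CS}, cf.\ \cite{CCKS}]\label{thm:MUB}
If $r=4^k$ with $k\ge1$, then $\R^r$ has $r/2+1$ orthonormal bases such that $|\ip{\uu}{\vv}|=1/\sqrt r$ whenever $\uu$ and $\vv$ belong to different bases.
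\end{theorem}

Let $r=4^k$. Divide the vectors of these bases by $\sqrt{r/2+1}$, take them as the rows of $U$, and give them equal weights. This is a feasible pair, and so
\[ \lambda(r)\ge\frac{1+\frac r2\sqrt r}{\frac r2+1}=\sqrt r-\frac{2(\sqrt r-1)}{r+2}>\sqrt r-\frac2{\sqrt r}. \]
In particular,
\begin{equation}\label{eq:four}
r-\lambda(r)^2<4.
\end{equation}
Part $(i)$ follows from \eqref{eq:four} and Claim \ref{claim:KLL} with $n=n_r$.

If $\lambda(r+1,n)\ge\lambda(r)$, then $r+1-\lambda(r+1,n)^2<5$. Claim \ref{claim:KLL} in dimension $r+1$ gives $5n\ge(r+1-\sqrt{r+1})^2\ge(r-\sqrt r)^2$, which is part $(ii)$.

Finally, if $r\le n\le\frac18(r-\sqrt r)^2$, then
\[
\lambda(r)-\lambda(r,n)\ge\frac{\lambda(r)^2-\lambda(r,n)^2}{2\sqrt r}
\ge\frac1{2\sqrt r}\Bigl(\frac{(r-\sqrt r)^2}{n}-4\Bigr)
\ge\frac{\sqrt r\,(\sqrt r-1)^2}{4n}.
\]
Since $\sqrt r-1\ge\frac12\sqrt r$ and $\sqrt r-1\ge\lambda(r)-1$, this proves part $(iii)$.

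\end{document}
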